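\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\lmax}{\ell_{\max}}
\newcommand{\eps}{\varepsilon}

\title{Streaming Palindrome Recognition by Three Reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A palindrome is a string that equals its own reversal. Berenbrink, Erg\"un,
Mallmann-Trenn and Sadeqi Azer gave three streaming algorithms for finding
palindromes. One estimates the palindrome at every midpoint in one pass, one finds
all longest palindromes exactly in two passes and $O(\sqrt n)$ space, and one
approximates a longest palindrome in logarithmic space. We give short,
self-contained proofs of all three results. The periodic structure of overlapping
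palindromes, and the compression built on it, are replaced by one inequality: three
long palindromes close to each other force a longer one between them. Its proof
composes three reflections.
\end{abstract}

\section{Introduction}

Words such as ``level'' and ``noon'' are unchanged by reversal, and are called
palindromes. The \emph{Palindrome Problem} asks how far the palindrome around each
midpoint of a string extends. The \emph{Longest Palindromic Substring Problem} asks
for a midpoint where it extends furthest. We consider both for a stream of $n$
symbols, read from left to right by an algorithm with too little memory to store it.

\medskip\noindent\textbf{Related work.}
With linear memory, both problems can be solved in linear time
\cite{Manacher,ABG}. The streaming versions were introduced by Berenbrink, Erg\"un,
Mallmann-Trenn and Sadeqi Azer \cite{BEMS}. Their algorithms keep Karp--Rabin
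fingerprints \cite{KR} at selected \emph{checkpoints}, together with a compressed
list of midpoints. The analysis derives the periodic form of a run of overlapping
palindromes and a formula for the lengths in a run. It then shows that three kinds
of list entries preserve all estimates, and that the longest palindrome of a run is
in its middle.

Gawrychowski and Uzna\'nski \cite{GU} and Gawrychowski, Merkurev, Shur and
Uzna\'nski \cite{GMSU} showed that no list of midpoints is needed to
\emph{approximate one longest} palindrome. Their algorithms do not give an estimate
for every midpoint, nor the exact answer in two passes. For these two results we
know of no proof with the bounds of \cite{BEMS} other than the original one.
Grigorescu, Sadeqi Azer and Zhou \cite{GSZ} extend the two-pass algorithm to
palindromes with mismatches, at the cost of larger bounds.

That overlapping palindromes create periodicity is classical \cite{ABG}; see also
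\cite{Simpson}. The equal spacing of nearby long palindromes is known
\cite{BEMS,MIS}, and Amir and Boneh \cite{AB} use periodicity to bound the number
of nearby maximal palindromes of similar length.

\medskip\noindent\textbf{Our results.}
We reprove the three algorithmic theorems of \cite{BEMS}, keeping their names. Let
$\ell(m)$ be the radius of the maximal palindrome $P[m]$ with midpoint $m$, and let
$\lmax=\max_m\ell(m)$. (The radius is called the length in \cite{BEMS}.) Space is
counted in words, and the output is write-only.

\begin{theorem}[ApproxSqrt]\label{thm:sqrt}
Let $1/\sqrt n\le\eps\le1$. One pass, $O(n/\eps)$ time and $O(\sqrt n/\eps)$ space
suffice to output a pair $(m,\tilde\ell(m))$ for every midpoint $m$ so that,
w.h.p., all pairs satisfy $\ell(m)-\eps\sqrt n<\tilde\ell(m)\le\ell(m)$.
\end{theorem}

\begin{theorem}[Exact]\label{thm:exact}
Two passes, $O(n)$ time and $O(\sqrt n)$ space suffice to output, w.h.p., the value
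$\lmax$ and exactly those midpoints $m$ with $\ell(m)=\lmax$.
\end{theorem}

\begin{theorem}[ApproxLog]\label{thm:log}
Let $0<\eps\le1$. One pass, $O(n)$ time and $O(\eps^{-1}\log n)$ space suffice to
output a midpoint $m$ and a number $R$ such that, w.h.p.,
$\lmax/(1+\eps)\le R\le\ell(m)$.
\end{theorem}

The main simplification is in Theorems~\ref{thm:sqrt} and~\ref{thm:exact}. Both
rest on Lemma~\ref{lem:three}, which is proved by a chain of three equalities. No
period is ever identified, and no radius is reconstructed from compressed data. In
contrast to \cite{BEMS}, the proof of Theorem~\ref{thm:exact} does not use
Theorem~\ref{thm:sqrt}.

Theorem~\ref{thm:log} implies the statement in \cite{BEMS}, which allows
$O(\frac{\log n}{\eps\log(1+\eps)})$ space and $n$ times as much time. For that
weaker statement the basic algorithms of \cite{GU,GMSU} already have very short
proofs, and we do not claim to shorten them. Linear time is also known, even in
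real time, by a further refinement in \cite{GMSU}. Here it follows from one
doubling rule added to a routine that we need anyway.

We borrow several ideas. Checkpoints, the sliding window, and the plan of storing
only a few short stretches during the second pass come from \cite{BEMS}. The scan
in Section~\ref{sec:exact} is a small variant of Algorithm~A of \cite{GMSU}. The
power-of-two checkpoints in Section~\ref{sec:log} come from \cite{GU}. Everything
we use is proved below.

\section{Model and Definitions}\label{sec:model}

The stream is $S=S[1]\cdots S[n]$. Its length is known and its symbols are positive
integers of size $n^{O(1)}$. The symbol $S[i]$ is read in \emph{iteration} $i$ of a
pass. Words have $O(\log n)$ bits, and arithmetic on them takes constant time.
``W.h.p.'' means with probability at least $1-n^{-\gamma}$, for any constant
$\gamma$ fixed in advance.

Write $S(c,i]=S[c+1]\cdots S[i]$, and call $c$ and $i$ its left and right
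\emph{ends}. A palindrome $S(m-r,m+r]$ has \emph{midpoint} $m$ and \emph{radius}
$r$, and $\ell(m)$ is the largest radius at $m$. Thus $\ell(m)\ge L$ means that
\begin{equation}\label{eq:reflect}
S[m+j]=S[m+1-j]\qquad\text{for all } -L<j\le L,
\end{equation}
with all these indices in $[1,n]$. As in \cite{BEMS}, it suffices to treat
palindromes with an even number of symbols. Indeed, writing each symbol twice turns
a palindrome with $k$ symbols, of either parity, into one of radius $k$.

Fix a prime $p=n^{O(1)}$ larger than $n^{\gamma+3}$ and than every symbol, and
choose $x\in\mathbb F_p$ uniformly. The \emph{fingerprint} of position
$i\in\{0,\dots,n\}$ is $\Phi(i)=(F(i),G(i),x^i)$, where
\[
F(i)=\sum_{j\le i}S[j]\,x^{j-1},\qquad G(i)=\sum_{j\le i}S[j]\,x^{i-j}.
\]
It is computed from $\Phi(i-1)$ and $S[i]$ in constant time. For $c\le i$ we have
\[
F(i)-F(c)-x^cG(i)+x^iG(c)=\sum_{c<j\le i}\bigl(S[j]-S[c+i+1-j]\bigr)x^{j-1}.
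\]
To \emph{test} $S(c,i]$ is to check whether the left side vanishes. This takes
constant time given $\Phi(c)$ and $\Phi(i)$. The right side is a polynomial in $x$
of degree less than $n$, and is the zero polynomial exactly when $S(c,i]$ is a
palindrome. So with probability at least $1-n^3/p\ge1-n^{-\gamma}$, the tests of
all substrings are correct. We assume this from now on. (An algorithm that is about
to exceed its resource bounds can abort, so those bounds hold in every case.) A
test with an end outside $[0,n]$ fails by convention.

Finally, let $b=\lceil\sqrt n\,\rceil$ and $J=\lceil n/b\rceil\le b$. For
$1\le k\le J$, the \emph{block} $B_k$ consists of the midpoints $m\le n$ with
$(k-1)b<m\le kb$.

\section{Algorithm ApproxSqrt}\label{sec:sqrt}

The algorithm works in rounds, one for every $b$ symbols. Each block has a queue of
midpoints that are not yet reported, and a round inspects this queue only at its
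two ends. Let $E=\lceil\eps\sqrt n\,\rceil$, so that $1\le E\le b$, and let
$A_k=\{m\in B_k:\ell(m)\ge b\}$.

Suppose that $\ell(m)\ge t$ is known. To \emph{probe $m$ at $t$}, test
$S(m-r,m+r]$ for all $r$ with $t\le r<t+2b$ and $E\mid m-r$. Let $e$ be the largest
$r$ that passes, or $e=t$ if none does. If $e<t+b$, report $(m,e)$. Otherwise $m$
\emph{survives}.

\medskip\noindent\textbf{Memory invariants.}
The algorithm stores the fingerprints of the last $4b$ positions and of all
multiples of $E$ seen so far. After round $j$ it also has, for every $k\le j$, the
increasing sequence $Q_k$ of unreported midpoints of $B_k$. It maintains:
\begin{enumerate}
\item[(I1)] $Q_k$ consists of consecutive elements of $A_k$.
\item[(I2)] Every $m\in Q_k$ has $\ell(m)\ge(j-k+1)b$.
\end{enumerate}

\noindent\textbf{Maintenance.}
For $j=1,\dots,J$, round $j$ takes place after iteration $\min\{n,(j+2)b\}$.
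\begin{enumerate}
\item For each $m\in B_j$, test $S(m-b,m+b]$. If it passes, append $m$ to $Q_j$.
Otherwise probe $m$ at $0$.
\item For each $k<j$, let $t=(j-k)b$. Probe the first element of $Q_k$ at $t$, and
remove it if it is reported. Repeat until the first element survives or $Q_k$ is
empty. Then do the same with the last element.
\end{enumerate}

\subsection{Structural Properties}

The composition of the reflections of a line in $w$, $v$ and $u$ is the reflection
in $u-v+w$. For palindromes, the new reflection is valid on a larger range than the
three given ones.

\begin{lemma}[Three reflections]\label{lem:three}
In any string, let $u<v<w$ be midpoints with $\ell(u),\ell(v),\ell(w)\ge L$ and
$w-u\le L$. Then
\[
\ell(u-v+w)\ \ge\ L+\min\{v-u,\ w-v\}.
\]
\end{lemma}

\begin{proof}
Put $\alpha=v-u$, $\beta=w-v$ and $m=u-v+w=w-\alpha=u+\beta$. Let
$1\le j\le L+\min\{\alpha,\beta\}$. Since $\alpha+\beta\le L$, each of $j-\alpha$,
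$\alpha+\beta+1-j$ and $j-\beta$ lies in $(-L,L]$. Applying \eqref{eq:reflect} at
$w$, then at $v$, then at $u$ gives
\[
S[w+(j-\alpha)]=S[v+(\alpha+\beta+1-j)]=S[u+(j-\beta)]=S[u+1-(j-\beta)].
\]
The first term is $S[m+j]$ and the last is $S[m+1-j]$.
\end{proof}

\begin{corollary}\label{cor:ends}
The set $A_k$ is an arithmetic progression. On any nonempty sequence of consecutive
elements of $A_k$, the minimum of $\ell$ is attained at the first or the last
element.
\end{corollary}

\begin{proof}
Let $u<v<w$ be consecutive in $A_k$, and let $L\ge b>w-u$ be the least of their
three radii. The midpoint $u-v+w$ lies strictly between $u$ and $w$, and by
Lemma~\ref{lem:three} its radius exceeds $L$. So it belongs to $A_k$ and equals
$v$. Hence $v-u=w-v$, and $\ell(v)$ exceeds $\ell(u)$ or $\ell(w)$.
\end{proof}

\subsection{Analysis}

\begin{proof}[Proof of Theorem~\ref{thm:sqrt}]
\emph{Correctness:}
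All fingerprints needed in round $j$ are stored. The left end of a test in a probe
is a multiple of $E$. Every other end lies in $((j-2)b,(j+2)b]$, and so is among
the last $4b$ positions unless it is outside $[0,n]$.

If $\ell(m)\ge t$, a probe at $t$ gives $e\le\ell(m)$. In particular, survivors
have $\ell(m)\ge t+b$. If $m$ is reported, take $r\in(e,e+E]$ with $E\mid m-r$.
Then $t\le r<t+2b$, so $r$ was tested and failed. Hence
$\ell(m)-e\le E-1<\eps\sqrt n$, as required.

Step~1 reports all of $B_j\setminus A_j$ and sets $Q_j=A_j$, which establishes
(I1) and (I2) for $k=j$. In Step~2, (I2) for the previous round gives
$\ell(m)\ge t$ throughout $Q_k$, so the probes are legitimate. Removing end
elements preserves (I1). Afterwards both ends of $Q_k$, if it is nonempty, have
radius at least $t+b$. By Corollary~\ref{cor:ends} so do all its elements, which is
(I2).

After round $J$, an element $m$ of $Q_k$ would satisfy
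$m+\ell(m)>(k-1)b+(J-k+1)b\ge n$, which is impossible. So every midpoint is
reported, and only once.

\emph{Space:}
By (I1) and Corollary~\ref{cor:ends}, $Q_k$ is stored as its first element, last
element and difference. The total is $O(n/E+b+J)=O(\sqrt n/\eps)$.

\emph{Running time:}
There are $n$ probes that report a midpoint and at most $2J^2=O(n)$ other probes.
Each takes $O(b/E)=O(1/\eps)$ time, and the remaining work is $O(n)$.
\end{proof}

Binary search within each probe lowers the time to $O(n\log(2/\eps))$.

\section{Algorithm Exact}\label{sec:exact}

With unlimited memory, a longest palindrome is easy to find: keep the record radius
$R$, and test whether the suffix of radius $R+1$ is a palindrome. This needs the
fingerprint from $2R+2$ positions ago. Our first pass runs a coarse version of this
procedure, and learns which fingerprints the second pass must remember.

Call a palindrome \emph{$d$-aligned} if its left end is a multiple of $d$.
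Removing fewer than $d$ symbols from each side makes any palindrome of radius at
least $d$ into a $d$-aligned one. The \emph{scan with spacing $d$} maintains an
integer $R$, initially $R_0$ with $0\le R_0\le\lmax$. In iteration $i$ it tests
$S(i-2r,i]$ for all $r\ge0$ with
\[
R-d<r\le R+d\qquad\text{and}\qquad d\mid i-2r .
\]
These are at most four tests, and those that pass are called \emph{hits}. The scan
then raises $R$ to the largest radius of a hit, if that is larger. Let $R_i$ be the
value after iteration $i$.

\begin{lemma}\label{lem:scan}
The scan has the following properties.
\begin{enumerate}
\item[(a)] Every $d$-aligned palindrome in $S(0,i]$ has radius at most $R_i$.
\item[(b)] Every nonempty $d$-aligned palindrome of radius greater than $R_n-d$ is
a hit.
\item[(c)] $R_n\le\lmax<R_n+d$.
\end{enumerate}
Parts (a) and (c) remain true, with the current $d$, if $d$ is sometimes doubled
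between iterations.
\end{lemma}

\begin{proof}
Part (a) is trivial for $i=0$. Assume it for $i-1$, and let $S(c,i]$ be a
$d$-aligned palindrome of radius $r$. Then $r\le R_{i-1}+d$. This is clear if
$r<d$, and otherwise it is (a) applied to $S(c+d,i-d]$. So either $S(c,i]$ is a hit
or $r\le R_{i-1}-d$. This proves (a) and (b). Doubling $d$ preserves (a), since it
only shrinks the family of aligned palindromes. In (c), the first inequality holds
because hits are palindromes. The second is trivial if $\lmax<d$, and otherwise
follows from (a) by aligning a longest palindrome.
\end{proof}

\noindent\textbf{First Pass.}
Run two scans side by side, both with $R_0=0$.
\begin{enumerate}
\item Scan with spacing $b$, storing the fingerprints of all multiples of $b$ (the
\emph{checkpoints}). For each checkpoint $c$, record the largest radius $\rho(c)$
of a hit with left end $c$, or $0$ if there is none. Let $L$ be the final value of
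$R$. By Lemma~\ref{lem:scan}(c),
\begin{equation}\label{eq:L}
L\le\lmax<L+b .
\end{equation}
\item Scan with spacing $1$, storing the last $4b+1$ fingerprints. Abandon this
scan if $R$ reaches $2b$.
\end{enumerate}

\noindent\textbf{Second Pass.}
\begin{itemize}
\item \emph{Case $L<b$.} Then $\lmax<2b$, so the second scan has found $\lmax$.
Using the last $4b+1$ fingerprints, test $S(i-2\lmax,i]$ in every iteration $i$,
and output $i-\lmax$ whenever it passes.
\item \emph{Case $L\ge b$.} \emph{Mark} every checkpoint $c$ with $\rho(c)>L-b$.
For each marked $c$, store the fingerprints of the positions in $(c-b,c]$ as they
arrive, and discard them after iteration $c+2L+2b$. Scan with spacing $1$ and
$R_0=L$, skipping any test whose left fingerprint is not stored. Keep the list $M$
of midpoints of hits whose radius equals the current $R$, emptying it whenever $R$
grows. At the end, output $R$ and $M$.
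\end{itemize}

\subsection{Analysis}

Marked checkpoints cannot be dense, since they would then force a palindrome longer
than \eqref{eq:L} allows.

\begin{lemma}\label{lem:sparse}
If $L\ge b$, an interval of length $2L+3b$ contains at most $24$ marked
checkpoints.
\end{lemma}

\begin{proof}
Take seven marked checkpoints, and let $s\ge6b$ be the distance from the first to
the last. Let $u,v,w$ be the midpoints $c+\rho(c)$ belonging to the first, fourth
and seventh. As $L-b<\rho(c)\le L$, all three have radius at least $L-b$, and
\[
v-u>2b,\qquad w-v>2b,\qquad w-u<s+b .
\]
If $s\le L-2b$, Lemma~\ref{lem:three} gives a radius greater than $(L-b)+2b$,
contradicting \eqref{eq:L}. So $s>L-2b$, and averaging with $s\ge6b$ gives
$s>L/2+2b$. Twenty-five marked checkpoints contain four such stretches end to end,
so they span more than $2L+8b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
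The first pass, and the second pass when $L<b$, take $O(n)$ time and $O(b)$ space.
The output for $L<b$ is clearly correct. Assume $L\ge b$.

\emph{Correctness:}
We show that no skipped test would have been a hit. A hit $S(y,i]$ in the second
pass has radius $r\ge R\ge L$, and $r<L+b$ by \eqref{eq:L}. Let $c$ be the multiple
of $b$ with $c-b<y\le c$. Removing $c-y$ symbols from each side leaves a
$b$-aligned palindrome with left end $c$ and radius greater than $L-b$. By
Lemma~\ref{lem:scan}(b) it was a hit in the first pass, so $c$ is marked. Since
$i=y+2r\le c+2L+2b$, the fingerprint $\Phi(y)$ is stored in iteration $i$.

Hence Lemma~\ref{lem:scan} applies to the second pass with $d=1$. By (c) the final
$R$ is $\lmax$. By (b) every palindrome of this radius is a hit, so $M$ ends as the
list of their midpoints.

\emph{Space:}
The marked checkpoints whose fingerprints are held in iteration $i$ lie in
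$[i-2L-2b,\,i+b)$. By Lemma~\ref{lem:sparse}, $24$ arrays of $b$ fingerprints
suffice for them. Next, suppose that after iteration $i$ the list $M$ had three
midpoints in one block. They are within distance $b\le R_i$ of each other, so
Lemma~\ref{lem:three}, applied to the string $S(0,i]$, gives a palindrome in
$S(0,i]$ of radius greater than $R_i$. This contradicts Lemma~\ref{lem:scan}(a).
Thus $|M|\le2J$, and the total space is $O(\sqrt n)$.

\emph{Running time:}
The $24$ arrays are reused, and each checkpoint keeps a pointer to its array while
it has one. So every iteration takes constant time.
\end{proof}

\section{Algorithm ApproxLog}\label{sec:log}

By Lemma~\ref{lem:scan}(c), the error of the scan is less than its spacing. For a
multiplicative error we let the spacing grow with the record. Put
$K=\lceil1/\eps\rceil$, and start with $d=1$ and $R=0$.

\medskip\noindent\textbf{Memory invariants.}
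For each power of two $D\le n$, a cyclic array holds the fingerprints of the latest
$4K+2$ multiples of $D$. The algorithm also stores the midpoint $m$ of the hit that
last raised $R$ (initially $m=1$). Between iterations,
\begin{equation}\label{eq:inv}
R<2Kd,\qquad\text{and}\qquad d=1\ \text{ or }\ Kd\le R .
\end{equation}

\noindent\textbf{Maintenance.}
In iteration $i$:
\begin{enumerate}
\item Write $\Phi(i)$ into the array of each $D$ that divides $i$.
\item Perform iteration $i$ of the scan with spacing $d$.
\item If $R\ge2Kd$, double $d$.
\end{enumerate}
At the end, output $m$ and $R$.

\subsection{Analysis}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
\emph{Correctness:}
Step~2 raises $R$ by at most $d$, so Step~3 restores \eqref{eq:inv}. In particular
$d\le n$. Each tested left end is a multiple of $d$ that is at least
$i-2R-2d>i-(4K+2)d$, so its fingerprint is in the array of $d$. At the end
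$R\le\ell(m)$, and Lemma~\ref{lem:scan}(c) together with \eqref{eq:inv} gives
\[
\lmax\le R+d-1\le R+R/K\le(1+\eps)R .
\]

\emph{Space and running time:}
There are $O(\log n)$ arrays of $O(K)$ words each. Step~1 takes $O(\sum_D n/D)=O(n)$
time in total, and Steps~2 and~3 take constant time per iteration.
\end{proof}

\end{document}
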